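\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\vu{{\bf u}}
\newcommand\vv{{\bf v}}
\newcommand\vV{{\bf V}}
\newcommand\vb{{\bf b}}
\newcommand\vf{{\bf f}}
\newcommand\vg{{\bf g}}
\newcommand\vz{{\bf z}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Leray's approximation and Navier--Stokes equations with initial data in weighted $L^p$ spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lemari\'e-Rieusset's theorem that every divergence-free field in $L^p(\R^3,(1+|x|^2)^{-\gamma/2}dx)$, with $2<p<+\infty$ and $0<\gamma<2$, is the initial value of a global weak solution of the Navier--Stokes equations. The solution is a limit of Leray's smooth finite-energy approximations. The main step is a weighted energy inequality for the difference of two such approximations.
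\end{abstract}

\section*{Introduction}

Let $\PP$ be the Leray projection and let $\Phi_\gamma(x)=(1+|x|^2)^{-\gamma/2}$. This note deals with the Cauchy problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\vu=\Delta\vu-\PP\Div(\vu\otimes\vu),\\
&\Div\vu=0,\\
&\vu(0,.)=\vu_0
\end{aligned}\right.
\end{equation}
on $(0,+\infty)\times\R^3$. The equations are understood in the sense of distributions. They make sense when $\vu\in L^2((0,T),L^2(\Phi_4\,dx))$ for every finite $T$, as we recall in Section~\ref{sec:weights}.

The following existence results form the background of our problem:
\begin{itemize}
\item global weak solutions for $\vu_0\in L^2$, due to Leray \cite{Ler34};
\item local mild solutions for $\vu_0\in L^r$, $r>3$, see Fabes, Jones \& Rivi\`ere \cite{FJR72} and Kato \cite{Kat84};
\item global weak solutions for $\vu_0\in L^p$, $2<p<3$, which Calder\'on \cite{Cal90} obtained by splitting the data into a finite-energy part and a small part that launches a mild solution;
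\item global weak solutions for $\vu_0\in L^2(\Phi_2\,dx)$, due to Fern\'andez-Dalgo \& Lemari\'e-Rieusset \cite{FLR20} and to Bradshaw, Kukavica \& Tsai \cite{BKT22}.
\end{itemize}
Lemari\'e-Rieusset \cite{Lem25} combined the last two methods to reach weighted $L^p$ data. We prove his theorem in the following form.

\begin{theorem}\label{th:main}
Let $2<p<+\infty$ and $0<\gamma<2$, and let $r\in(3,+\infty)$ satisfy $r\ge 2\frac{p-\gamma}{2-\gamma}$. For every divergence-free $\vu_0\in L^p(\Phi_\gamma\,dx)$, problem \eqref{NS} has a global solution $\vu$, weakly continuous from $[0,+\infty)$ to $L^2(\Phi_3\,dx)$, such that
\[
\vu\in L^\infty((0,T),L^2(\Phi_2\,dx))+L^\infty((0,T),L^r)\quad\text{for every }0<T<+\infty.
\]
\end{theorem}

Theorem 1 of \cite{Lem25} is printed with the weight $\Phi_2$ in its hypothesis, whereas its abstract and its proof use $\Phi_\gamma$. The latter is the correct reading: a remark at the end of this note shows that the statement fails with $\Phi_2$.

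In \cite{Lem25}, the data are left unchanged and the transporting velocity is both truncated and mollified. The approximate solutions then have infinite energy, and much of the work goes into constructing them in weighted spaces, extending their lifespan and justifying their energy balance.

We truncate the data instead. Both the approximate solution and its $L^r$ part are then solutions of Leray's original mollified equations, so they are smooth, global and of finite energy from the outset. Only two a priori bounds remain to be proved, Lemmas \ref{le:Lr} and \ref{le:energy}. The proof needs no existence theory or kernel estimates in weighted spaces, no interpolation spaces, no weighted Sobolev spaces of fractional or negative order, and no rescaling of the equations. Apart from textbook inequalities, we quote two classical facts: the global solvability of Leray's mollified equations, and the boundedness of the Riesz transforms for Muckenhoupt weights.

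The ingredients come from earlier work; our contribution is to arrange them into a short argument. Comparing two mollified solutions after a Calder\'on splitting is the strategy of \cite{Lem25}. Leray's scheme with projected truncations of the data is used for weighted $L^2$ data by Fern\'andez-Dalgo \& Lemari\'e-Rieusset \cite{FLR21}, and Lemma \ref{le:energy} is a two-solution version of their energy estimate. Weighted estimates for differences of solutions also occur in weak-strong uniqueness \cite{FJ21,Lem22}. Dilating the weight is a form of the large-scale argument of \cite{FLR20,BKT22}. Lemma \ref{le:Lr} is Kato's estimate, and the compactness argument is the classical one of Leray and Friedrichs. Our comparison is with \cite{Lem25}, which contains the only proof of Theorem \ref{th:main} known to us; we were not able to consult the recent preprint \cite{CH26} on data of infinite energy.

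\section{Weights and the Leray projection}\label{sec:weights}

We write $B_\rho=B(0,\rho)$ and
\[
(\vu\otimes\vv)_{ij}=u_iv_j,\qquad (\nabla\vv)_{ij}=\partial_iv_j,\qquad (\Div\FF)_j=\sum_i\partial_iF_{ij}.
\]
Fix an even function $\varphi\in\mathcal D(B_1)$ with $\varphi\ge0$ and $\int\varphi\,dx=1$. For $n\ge1$, let $J_n$ be the convolution with $n^3\varphi(nx)$. For $\lambda\ge1$, let
\[
w(x)=w_\lambda(x)=(\lambda^2+|x|^2)^{-1/2}.
\]
Then $w\le\Phi_1\le\lambda w$ and $|\nabla w|\le w^2\le w$. Throughout, constants $C$ are independent of $n$ and $\lambda$.

\begin{lemma}\label{le:weights}
Let $R_1,R_2,R_3$ be the Riesz transforms. Then
\begin{align}
\|w^aJ_nf\|_s&\le 2^{|a|}\|w^af\|_s &&(a\in\R,\ 1\le s\le+\infty),\label{moll}\\
\|w^aR_iR_jf\|_s&\le C_{a,s}\|w^af\|_s &&(1<s<+\infty,\ 0\le as<3).\label{riesz}
\end{align}
\end{lemma}

\begin{proof}
The function $1/w$ is $1$-Lipschitz and at least $1$, so $w(x)\le2w(y)$ when $|x-y|\le1$. Hence $w^a|J_nf|\le2^{|a|}J_n(w^a|f|)$, which gives \eqref{moll}.

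For $0\le as<3$, the weight $\Phi_{as}$ is in the Muckenhoupt class $\mathcal A_s$, so the Riesz transforms are bounded on $L^s(\Phi_{as}\,dx)$ \cite[Chapter V]{Ste93}. This is \eqref{riesz} for $\lambda=1$. The same constant works for every $\lambda$, because $w_\lambda(x)=\lambda^{-1}w_1(x/\lambda)$ and $R_j$ commutes with dilations.
\end{proof}

Since $\Phi_1\in L^s$ for every $s>3$, H\"older's inequality gives $\|w\|_4\le C$ and the continuous embeddings
\begin{equation}\label{embed}
L^2(\Phi_2\,dx)+L^r\subset L^2(\Phi_3\,dx)\cap L^1(\Phi_3\,dx)\qquad(3<r<+\infty).
\end{equation}

Let $\psi\in\mathcal D(\R^3)$ be a vector field. We have $\PP\psi=\psi-\nabla h$, where $h=-\frac1{4\pi|x|}*\Div\psi$ is smooth and its derivatives of order $k$ are $O(|x|^{-2-k})$. Thus
\begin{equation}\label{decay}
|h|\le C_\psi\Phi_2,\qquad |\nabla h|+|\PP\psi|\le C_\psi\Phi_3,\qquad|\nabla\PP\psi|\le C_\psi\Phi_4.
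\end{equation}
For a tensor $\FF\in L^1(\Phi_4\,dx)$ we may therefore define
\[
\langle\PP\Div\FF,\psi\rangle=-\int\FF:\nabla\PP\psi\,dx.
\]
This is the only continuous extension of $\PP\Div$ from test tensors to a map $L^1(\Phi_4\,dx)\to\mathcal D'$, so it is the operator used in \cite{Lem25}.

\section{Leray's mollified equations}

From now on, $p,\gamma,r$ and $\vu_0$ are as in Theorem \ref{th:main}. For every divergence-free initial value in $\bigcap_kH^k$, the equations
\begin{equation}\label{NSn}
\partial_t\vu=\Delta\vu-\PP\Div(J_n\vu\otimes\vu),\qquad\Div\vu=0
\end{equation}
have a unique solution in $\bigcap_k\mathcal C^1([0,+\infty),H^k)$. We call it a \emph{smooth solution}.

This fact goes back to Leray \cite[\S26]{Ler34} (see also \cite[Section 4.1]{OP17}). It follows from the bounds
\[
\|J_n\vu\otimes\vv\|_{H^k}\le C_{n,k}\|\vu\|_2\|\vv\|_{H^k},\qquad
\|e^{t\Delta}\PP\Div\FF\|_{H^k}\le Ct^{-1/2}\|\FF\|_{H^k}.
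\]
Indeed, Picard's iteration gives a unique local solution in each $H^k$. Its $L^2$ norm does not increase, since $\Div J_n\vu=0$. Its $H^k$ norm therefore obeys a linear integral inequality and cannot blow up.

\subsection{Splitting the initial value}

\begin{lemma}\label{le:split}
We can write $\vu_0=\vf+\vg$ with $\vf\in L^2(\Phi_2\,dx)$ and $\|\vg\|_r$ as small as we wish.
\end{lemma}

\begin{proof}
For $\delta>0$, let $E=\{|\vu_0|^{p-2}\ge\delta\,\Phi_{2-\gamma}\}$, $\vf=1_E\vu_0$ and $\vg=\vu_0-\vf$. The condition on $r$ says that $\nu=\frac{r-p}{p-2}$ satisfies $(2-\gamma)\nu\ge\gamma$. In particular $\nu>0$, and pointwise
\[
|\vf|^2\Phi_2\le\delta^{-1}|\vu_0|^p\Phi_\gamma,\qquad
|\vg|^r\le(\delta\,\Phi_{2-\gamma})^\nu|\vu_0|^p\le\delta^\nu|\vu_0|^p\Phi_\gamma .
\]
It suffices to take $\delta$ small.
\end{proof}

The fields $\vf$ and $\vg$ need not be divergence free.

\subsection{An estimate in $L^r$}

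\begin{lemma}\label{le:Lr}
For every $T>0$ there is $\eta_T>0$, independent of $n$, such that every smooth solution $\vb$ of \eqref{NSn} with $\|\vb(0)\|_r\le\eta_T$ satisfies, for $0<t\le T$,
\[
\|\vb(t)\|_r+\sqrt t\,\|\nabla\vb(t)\|_r\le1\quad\text{and}\quad\|\vb(t)\|_\infty\le Ct^{-\frac3{2r}}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\frac12-\frac3{2r}>0$ and
\[
M(t)=\sup_{0\le s\le t}\big(\|\vb(s)\|_r+\sqrt s\,\|\nabla\vb(s)\|_r\big).
\]
The Gagliardo--Nirenberg inequality gives
\[
\|\vb(s)\|_\infty\le C\|\vb(s)\|_r^{1-\frac3r}\|\nabla\vb(s)\|_r^{\frac3r}\le CM(s)s^{-\frac3{2r}},
\]
so that $\|\PP(J_n\vb\cdot\nabla\vb)(s)\|_r\le CM(s)^2s^{\kappa-1}$. By Duhamel's formula,
\[
\|\vb(t)\|_r+\sqrt t\,\|\nabla\vb(t)\|_r\le C\|\vb(0)\|_r+CM(t)^2\int_0^t\Big(1+\frac{\sqrt t}{\sqrt{t-s}}\Big)s^{\kappa-1}ds.
\]
Hence $M(t)\le C_1\|\vb(0)\|_r+C_1T^\kappa M(t)^2$ on $[0,T]$, for some $C_1\ge1$.

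Put $\mu=\min(1,\frac1{4C_1T^\kappa})$ and $\eta_T=\frac\mu{4C_1}$. The function $M$ is continuous and $M(0)<\mu$. An equality $M(t)=\mu$ with $t\le T$ would give $\mu\le\mu/2$. So $M<\mu\le1$ on $[0,T]$.
\end{proof}

\subsection{A weighted estimate for the difference of two solutions}

\begin{lemma}\label{le:energy}
Let $\vu$ and $\vb$ be smooth solutions of \eqref{NSn}, with the same $n$. Let $\vv=\vu-\vb$ and $y(t)=\|w\vv(t)\|_2^2$. Then
\begin{equation}\label{energy}
y'+\|w\vv\|_{H^1}^2\le C_2\,\big(1+\|\vb\|_\infty^2+y^2\big)\,y,
\end{equation}
where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\vV=w\vv$, $N^2=\|\vV\|_{H^1}^2=y+\|\nabla\vV\|_2^2$ and $\beta=\|\vb\|_\infty$. We have $\partial_t\vv=\Delta\vv-\Div\FF-\nabla q$, where
\[
\FF=J_n\vu\otimes\vv+J_n\vv\otimes\vb,\qquad q=\sum_{i,j}R_iR_jF_{ij}.
\]
All these functions lie in every $H^k$, so we may multiply by $w^2\vv$ and integrate by parts. Since $\vv$ and $J_n\vu$ are divergence free, we get
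\begin{align*}
\tfrac12y'+\|\nabla\vV\|_2^2={}&\int|\nabla w|^2|\vv|^2\,dx+\int(J_n\vv\otimes\vb):\nabla(w\vV)\,dx\\
&+\int\big((\nabla w\cdot J_n\vu)\,\vv+2q\,\nabla w\big)\cdot\vV\,dx.
\end{align*}

The first integral is at most $y$. The second is at most $C\beta y^{1/2}N$, by \eqref{moll} and the bound $|\nabla(w\vV)|\le w(|\nabla\vV|+|\vV|)$.

For the third, we use $|\nabla w|\le w^2$, then \eqref{riesz} with $a=2$ and $s=\frac43$ (so that $as=\frac83<3$), then H\"older's inequality and \eqref{moll}. It is at most
\begin{align*}
C\,\big\|w^2\big(|J_n\vu|\,|\vv|+|J_n\vv|\,|\vb|\big)\big\|_{4/3}\|\vV\|_4
&\le C\big(\|w\vu\|_4+\|w\vb\|_4\big)\,y^{1/2}\|\vV\|_4\\
&\le C\big(\|\vV\|_4+\beta\big)\,y^{1/2}\|\vV\|_4,
\end{align*}
where the last step uses $w\vu=\vV+w\vb$ and $\|w\|_4\le C$.

Ladyzhenskaya's inequality gives $\|\vV\|_4\le Cy^{1/8}N^{3/4}\le CN$. Altogether,
\[
\tfrac12y'+N^2\le2y+C\beta y^{1/2}N+Cy^{3/4}N^{3/2},
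\]
and \eqref{energy} follows from Young's inequality.
\end{proof}

\subsection{Estimates on arbitrary time intervals}

For a locally square-integrable field $\vf$, let $S_n\vf=\PP J_n(1_{B_n}\vf)$. This field is divergence free and lies in every $H^k$. By Lemma \ref{le:weights},
\begin{equation}\label{Sn}
\|wS_n\vf\|_2\le C\|w\vf\|_2,\qquad\|S_n\vg\|_r\le C\|\vg\|_r.
\end{equation}
Let $\vu_n$ be the smooth solution of \eqref{NSn} with $\vu_n(0)=S_n\vu_0$. This sequence is fixed once and for all; only its splitting will depend on $T$.

\begin{proposition}\label{pr:bounds}
For every $T>0$, we can write $\vu_n=\vv_n+\vb_n$ on $[0,T]$ with
\begin{itemize}
\item $\|\vb_n(t)\|_r+\sqrt t\,\|\nabla\vb_n(t)\|_r\le1$;
\item $\vv_n$ bounded in $L^\infty((0,T),L^2(\Phi_2\,dx))$;
\item $\nabla\vv_n$ bounded in $L^2((0,T),L^2(\Phi_2\,dx))$.
\end{itemize}
In particular, with a constant $C_T$ independent of $n$,
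\begin{equation}\label{bounds}
\sup_{0\le t\le T}\|\vu_n(t)\|_{L^2(\Phi_3\,dx)}+\int_0^T\|\nabla\vu_n(t)\|_{L^2(\Phi_3\,dx)}\,dt\le C_T.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{le:split} and \eqref{Sn}, we can choose $\vu_0=\vf+\vg$ with $\vf\in L^2(\Phi_2\,dx)$ and $\|S_n\vg\|_r\le\eta_T$ for all $n$. Let $\vb_n$ be the smooth solution of \eqref{NSn} with initial value $S_n\vg$, and let $\vv_n=\vu_n-\vb_n$. Lemma \ref{le:Lr} gives the bound on $\vb_n$. Since $r>3$, it also shows that
\[
K=\sup_n\ C_2\int_0^T\big(2+\|\vb_n(t)\|_\infty^2\big)\,dt<+\infty.
\]

We now choose $\lambda$. Let $y_n=\|w_\lambda\vv_n\|_2^2$. As $\vv_n(0)=S_n\vf$, inequality \eqref{Sn} gives
\[
y_n(0)\le C\int\frac{|\vf|^2}{\lambda^2+|x|^2}\,dx.
\]
By dominated convergence, we can fix $\lambda$ so large that $y_n(0)<e^{-K}$ for all $n$. As long as $y_n\le1$ and $t\le T$, inequality \eqref{energy} and Gr\"onwall's lemma give $y_n(t)\le e^Ky_n(0)<1$. By continuity, $y_n<1$ on the whole of $[0,T]$. Integrating \eqref{energy} then yields
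\[
\int_0^T\|w\vv_n\|_{H^1}^2\,dt\le1+K.
\]
The bounds on $\vv_n$ follow, since $\Phi_1\le\lambda w$ and $w|\nabla\vv_n|\le|\nabla(w\vv_n)|+|w\vv_n|$. Finally, \eqref{bounds} follows from \eqref{embed}.
\end{proof}

\section{Convergence to a solution of the Navier--Stokes equations}

\begin{proof}[Proof of Theorem \ref{th:main}]
For every vector field $\psi\in\mathcal D(\R^3)$ and every $t\ge0$,
\begin{equation}\label{weak}
\langle\vu_n(t),\psi\rangle=\langle S_n\vu_0,\psi\rangle+\int_0^t\!\!\int\big(\vu_n\cdot\Delta\psi+(J_n\vu_n\otimes\vu_n):\nabla\PP\psi\big)\,dx\,ds.
\end{equation}
We pass to the limit in each term.

\medskip\noindent$\bullet$ \emph{Weak convergence.}
By \eqref{moll}, \eqref{decay} and \eqref{bounds}, the functions $t\mapsto\langle\vu_n(t),\psi\rangle$ are uniformly bounded and uniformly Lipschitz on each $[0,T]$. We apply Ascoli's theorem and a diagonal extraction, over integer values of $T$ and a countable family of test fields that is dense in $L^2(\Phi_{-3}\,dx)$. In view of \eqref{bounds}, we obtain a subsequence and a weakly continuous map $\vu:[0,+\infty)\to L^2(\Phi_3\,dx)$ such that $\vu_n(t)\rightharpoonup\vu(t)$ for every $t\ge0$. In particular $\Div\vu=0$.

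\medskip\noindent$\bullet$ \emph{Strong convergence.}
Let $\vz=\vu_n-\vu_m$. For $\rho>0$ and $k\ge1$, we have at each time
\[
\|\vz\|_{L^2(\Phi_4\,dx)}\le\rho^{-1/2}\|\vz\|_{L^2(\Phi_3\,dx)}+\|J_k\vz\|_{L^2(B_\rho)}+\tfrac1k\|\nabla\vz\|_{L^2(B_{\rho+1})}.
\]
For fixed $k$, the function $J_k\vz$ tends to $0$ pointwise and boundedly on $[0,T]\times B_\rho$ as $n,m\to+\infty$. Hence \eqref{bounds} gives
\[
\limsup_{n,m\to+\infty}\int_0^T\|\vz\|_{L^2(\Phi_4\,dx)}\,dt\le2TC_T\,\rho^{-1/2}+\frac{C_{T,\rho}}k.
\]
Letting $k\to+\infty$ and then $\rho\to+\infty$, we see that $(\vu_n)$ is a Cauchy sequence in $L^1((0,T),L^2(\Phi_4\,dx))$. It is bounded in $L^\infty((0,T),L^2(\Phi_4\,dx))$, so $\vu_n\to\vu$ in $L^2((0,T),L^2(\Phi_4\,dx))$.

On the latter space the operators $J_n$ are uniformly bounded by \eqref{moll}, and by density they tend strongly to the identity. So $J_n\vu_n\to\vu$ there as well, and
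\[
J_n\vu_n\otimes\vu_n\to\vu\otimes\vu\quad\text{in }L^1((0,T),L^1(\Phi_4\,dx)).
\]

\medskip\noindent$\bullet$ \emph{The initial value.}
We have $\vu_0\in L^1(\Phi_3\,dx)$ by \eqref{embed}, and $|J_n\PP\psi|\le C_\psi\Phi_3$ by \eqref{moll} and \eqref{decay}. By dominated convergence,
\[
\langle S_n\vu_0,\psi\rangle=\int_{B_n}\vu_0\cdot J_n\PP\psi\,dx\longrightarrow\int\vu_0\cdot(\psi-\nabla h)\,dx.
\]
Let $\theta\in\mathcal D$ be equal to $1$ near $0$, and let $h_\rho=\theta(\cdot/\rho)h$ for $\rho\ge1$. Then $\int\vu_0\cdot\nabla h_\rho\,dx=0$ because $\Div\vu_0=0$, and $|\nabla h_\rho|\le C_\psi\Phi_3$ by \eqref{decay}. Letting $\rho\to+\infty$ gives $\int\vu_0\cdot\nabla h\,dx=0$. Thus $\langle S_n\vu_0,\psi\rangle\to\langle\vu_0,\psi\rangle$.

\medskip\noindent$\bullet$ \emph{Conclusion.}
Using \eqref{decay} once more, we let $n\to+\infty$ in \eqref{weak} and find
\[
\langle\vu(t),\psi\rangle=\langle\vu_0,\psi\rangle+\int_0^t\big\langle\Delta\vu-\PP\Div(\vu\otimes\vu),\psi\big\rangle\,ds\qquad(t\ge0).
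\]
So $\vu$ solves \eqref{NS}. Given $T$, the fields $\vv_n$ and $\vb_n$ of Proposition \ref{pr:bounds} have weak-$*$ limits in $L^\infty((0,T),L^2(\Phi_2\,dx))$ and $L^\infty((0,T),L^r)$ respectively, along a further subsequence. The sum of these limits is $\vu$.
\end{proof}

\noindent\textbf{Remark 1.} In \cite{Lem25}, the initial value is attained in the sense that $t\mapsto\Phi_4\vu(t)$ is continuous with values in $H^{-4}$. Our solution has this property, because multiplication by $\Phi_4$ is compact from $L^2(\Phi_3\,dx)$ to $H^{-4}$.

\medskip
\noindent\textbf{Remark 2.} The theorem is false for $\gamma=2$, whatever the finite exponent $r>3$. By weak compactness, its conclusion forces $\vu_0\in L^2(\Phi_2\,dx)+L^r$. Take a nonzero divergence-free field ${\bf U}\in\mathcal D(B_1)$. For $k\ge2$, let $x_k=(8^k,0,0)$ and $\rho_k=k^{1/3}4^k$, and set
\[
\vu_0(x)=\sum_{k\ge2}\frac1k\,{\bf U}\Big(\frac{x-x_k}{\rho_k}\Big).
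\]
The balls $D_k=B(x_k,\rho_k)$ are disjoint, and $\Phi_2\approx k\rho_k^{-3}$ on $D_k$. Hence $\int|\vu_0|^s\Phi_2\,dx\approx\sum_kk^{1-s}$, which is finite for $s=p>2$ and infinite for $s=2$. On the other hand, every $\vg\in L^r$ satisfies
\[
\sum_k\int_{D_k}|\vg|^2\Phi_2\,dx\le C\|\vg\|_r^2\sum_kk\rho_k^{-6/r}<+\infty.
\]
Thus $\vu_0$ is divergence free and lies in $L^p(\Phi_2\,dx)$, but $\vu_0-\vg\notin L^2(\Phi_2\,dx)$ for every $\vg\in L^r$.

\end{document}
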